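\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{Specified Intersections: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cA$ and $\cB$ be families of subsets of an $n$-element set, and suppose that no $l+1$ consecutive integers all occur as sizes $|A\cap B|$ with $A\in\cA$ and $B\in\cB$. Mubayi and R\"odl showed that, for large $n$,
$$|\cA||\cB|<\min\left\{2.631^n\,10^{4l+10},\quad 2^{n+2l\log^2 n}\right\}.$$
We obtain both bounds from one short induction that uses no outside result. It gives the stronger inequality
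$$|\cA||\cB|\le (n+1)\,2^n\sum_{j=0}^{l-1}\binom{n}{j},$$
which for every $l$ is best possible up to the factor $n+1$.
\end{abstract}

\section{Introduction}

We write $[n]=\{0,1,\ldots,n\}$, and $V$ is always a set of size $n$. Logarithms are to base 2. A pair $(\cA,\cB)$ of subfamilies of $2^V$ is {\em $M$-intersecting} if $M$ contains all the numbers $|A\cap B|$ with $A\in\cA$ and $B\in\cB$. Frankl and R\"odl~\cite{FR} proved that $|\cA||\cB|\le 2^n$ when $M$ has one element. They also proved that $|\cA||\cB|$ is exponentially smaller than $4^n$ when $M$ misses one number between $\eta n$ and $(1/2-\eta)n$, where $\eta>0$ is fixed.

Mubayi and R\"odl studied intermediate sets $M$ by means of the parameter $l(M)$, the size of a longest run of consecutive integers in $M$. Their main theorem is the following.

\begin{theorem}\label{mr} {\bf (Mubayi--R\"odl \cite{MR})}
Let $n\ge 2$, $M\subset[n]$ and $l=l(M)$. Every $M$-intersecting pair $(\cA,\cB)$ of subfamilies of $2^V$ satisfies
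$$|\cA||\cB|<\min\left\{2.631^n\times 10^{4l+10},\quad 2^{n+2l\log^2 n}\right\}.$$
\end{theorem}

In \cite{MR} the second bound is derived for sufficiently large $n$. We prove it for all $n\ge2$; it fails for $n=1$.

The two bounds have separate proofs in \cite{MR}. The first comes from a density increment algorithm, together with an analysis of the families at which the algorithm halts. The second rests on a theorem of Sgall~\cite{Sg}, which gives $|\cA||\cB|\le 2^{n+s-1}\binom{n}{s-1}$ for pairs of ``height'' $s$. To apply it, one has to construct a height function recursively, verify four axioms and estimate its growth.

\subsection{A single bound}

We deduce both parts of Theorem \ref{mr} from one inequality.

\begin{theorem}\label{main}
Let $M\subset[n]$ and $l=l(M)$. Every $M$-intersecting pair $(\cA,\cB)$ of subfamilies of $2^V$ satisfies
$$|\cA||\cB|\le |M|\,2^n\sum_{j=0}^{l-1}\binom{n}{j}.$$
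\end{theorem}

{\bf Remarks.}

1) Take $M=[l-1]$ and $\cA=2^V$, and let $\cB$ consist of all sets with fewer than $l$ elements. This known example (see \cite{MR}) has $|\cA||\cB|=2^n\sum_{j<l}\binom nj$. So Theorem \ref{main} determines the largest possible product, for given $n$ and $l$, to within a factor $n+1$. Under the more restrictive hypothesis that $M$ has only $l$ elements in all, with $l$ fixed and $n$ large, the exact maximum was found by Keevash and Sudakov~\cite{KS}.

2) In Section 3 we check that the bound in Theorem \ref{main} is at most
$$\min\left\{2.42^n\times10^l,\quad 2^n(n+1)^l\right\}.$$
It is also exponentially smaller than $4^n$ whenever $l\le(1/2-\eta)n$.

Since $\sum_{j<l}\binom nj=2^{o(n)}$ for $l=o(n)$, the case $\cA=\cB$ gives the following.

\begin{corollary}\label{cor}
If $M\subset[n]$, $l(M)=o(n)$, $\cA\subset 2^V$ and $(\cA,\cA)$ is $M$-intersecting, then $|\cA|\le 2^{n/2+o(n)}$.
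\end{corollary}

This conclusion was proved in \cite{MR} for $l=o(n/\log^2n)$ and conjectured there for $l<n/10$. Our argument does not settle the conjecture when $l$ is linear in $n$.

\subsection{The method}

We delete a point $v$ and pass to two pairs of families on $V\setminus\{v\}$. These pairs are due to Frankl and R\"odl~\cite{FR}, and the observation that one of them lowers $l(M)$ is from \cite{MR}. If $v$ lies in at most half of the members of $\cA$, then the two pairs control $|\cA||\cB|$ immediately. Complementing the members of $\cA$ would always put us in this case, but it turns $|A\cap B|$ into $|B|-|A\cap B|$, so the permitted sizes come to depend on $B$.

We therefore build this dependence into the statement. Letting the permitted sizes vary with $B$ is an idea of Sgall~\cite{Sg}, whose theorem is the closest predecessor of ours. What we add is to allow only translates of one set $M$, and to count each $B$ once for every translate attached to it. The resulting statement is invariant under complementation, and no height function is needed.

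\section{Proof of Theorem \ref{main}}

{\bf Definitions and Notation.}

Let $M\subset\Z$ be finite. For $j\ge0$, let $r_j(M)$ be the number of intervals $\{m,m+1,\ldots,m+j\}$ contained in $M$. Put
$$-M=\{-m:m\in M\}\qquad\hbox{and}\qquad M'=\{m\in M: m+1\in M\}.$$
Then
\begin{equation}\label{r}
r_j(-M)=r_j(M)\qquad\hbox{and}\qquad r_j(M')=r_{j+1}(M).
\end{equation}
Given $\cA\subset2^V$ and a finite set $\cC\subset 2^V\times\Z$, call $(\cA,\cC)$ {\em $M$-admissible} if
$$|A\cap B|+t\in M\qquad\hbox{for all $A\in\cA$ and $(B,t)\in\cC$.}$$
The same set $B$ may occur in $\cC$ with several values of $t$.

\begin{proposition}\label{shift}
If $M\subset\Z$ is finite and $(\cA,\cC)$ is $M$-admissible, then
$$|\cA||\cC|\le 2^n\sum_{j=0}^{n}\binom nj r_j(M).$$
\end{proposition}

{\bf Proof.} We use induction on $n$, for all $M$ simultaneously. If $n=0$, then either $\cA$ is empty, or $\cA=\{\emptyset\}$ and $\cC\subset\{\emptyset\}\times M$. In both cases $|\cA||\cC|\le|M|=r_0(M)$.

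Let $n\ge1$ and fix $v\in V$. Consider the substitution
$$A\mapsto V\setminus A,\qquad (B,t)\mapsto(B,-|B|-t),\qquad M\mapsto-M.$$
It changes the sign of $|A\cap B|+t$, so it preserves admissibility. It also preserves $|\cA|$, $|\cC|$ and every $r_j(M)$. We may therefore assume that $v$ lies in at most half of the members of $\cA$. Define
\begin{align*}
\cA_0&=\{A\in\cA: v\notin A\}, & \cC_0&=\{(B,t)\in\cC: v\notin B\},\\
\cA_1&=\{A\setminus\{v\}: v\in A\in\cA\}, & \cC_1&=\{(B\setminus\{v\},t): (B,t)\in\cC,\ v\in B\}.
\end{align*}
On the ground set $V\setminus\{v\}$ we have two admissible pairs.

$\bullet$ $(\cA_0,\cC_0\cup\cC_1)$ is $M$-admissible, because deleting $v$ from $B$ does not change $A\cap B$ when $v\notin A$.

$\bullet$ $(\cA_1,\cC_0\cap\cC_1)$ is $M'$-admissible. Indeed, let $A\in\cA_1$ and $(B,t)\in\cC_0\cap\cC_1$. Then $A\cup\{v\}\in\cA$, and $\cC$ contains both $(B,t)$ and $(B\cup\{v\},t)$. Hence $M$ contains both $|A\cap B|+t$ and $|A\cap B|+t+1$.

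Write $a_i=|\cA_i|$, $x=|\cC_0\cup\cC_1|$ and $y=|\cC_0\cap\cC_1|$. Then $a_0\ge a_1$, $x\ge y$ and $x+y=|\cC_0|+|\cC_1|=|\cC|$. Consequently,
$$|\cA||\cC|=(a_0+a_1)(x+y)=2a_0x+2a_1y-(a_0-a_1)(x-y)\le 2a_0x+2a_1y.$$
Apply the induction hypothesis to the two pairs above. By (\ref{r}) and Pascal's rule,
$$2a_0x+2a_1y\le 2^n\sum_{j=0}^{n-1}\binom{n-1}{j}\bigl(r_j(M)+r_{j+1}(M)\bigr)=2^n\sum_{j=0}^n\binom nj r_j(M),$$
and the induction is complete. \qed

{\bf Proof of Theorem \ref{main}.} Apply Proposition \ref{shift} with $\cC=\cB\times\{0\}$. We have $r_j(M)\le|M|$ for all $j$, and $r_j(M)=0$ for $j\ge l$. \qed

{\bf Remark.} Proposition \ref{shift} is sharp for every $n$ and $M$. Equality holds when $\cA=2^V$ and $\cC$ consists of all $(B,t)$ with $\{t,\ldots,t+|B|\}\subset M$.

\section{Proof of Theorem \ref{mr}}

If $l=0$, then $M$ is empty and $|\cA||\cB|=0$. So let $l\ge1$ and put $S=\sum_{j=0}^{l-1}\binom nj$. Theorem \ref{main} gives
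\begin{equation}\label{S}
|\cA||\cB|\le(n+1)\,2^nS.
\end{equation}

\subsection{The first bound}

By the binomial theorem,
$$S\le 10^{l-1}\sum_{j=0}^n\binom nj10^{-j}=10^{l-1}\times1.1^n
\qquad\hbox{and}\qquad n+1<n+10\le10\times1.1^n.$$
Inserting these estimates in (\ref{S}), we obtain
$$|\cA||\cB|<2.42^n\times10^l<2.631^n\times10^{4l+10}.$$

\subsection{The second bound}

We have $S\le\sum_{j=0}^{l-1}n^j\le(n+1)^{l-1}$. For $n\ge2$ we also have $n+1<n^2$ and $\log n\ge1$. Hence (\ref{S}) gives
$$|\cA||\cB|\le2^n(n+1)^l<2^{n+2l\log n}\le2^{n+2l\log^2n},$$
which finishes the proof of Theorem \ref{mr}. \qed

{\bf Remark.} The base of the logarithm is not specified in \cite{MR}. With natural logarithms the same argument works for all $n\ge3$, since then $\log_2(n+1)<\frac43\log_2n<2\ln n<2\ln^2n$.

\begin{thebibliography}{9}

\bibitem{FR} P. Frankl and V. R\"odl, Forbidden intersections, {\em Trans. Amer. Math. Soc.} {\bf 300} (1987), 259--286.

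\bibitem{KS} P. Keevash and B. Sudakov, On a restricted cross-intersection problem, {\em J. Combin. Theory Ser. A} {\bf 113} (2006), 1536--1542.

\bibitem{MR} D. Mubayi and V. R\"odl, Specified intersections, {\em Trans. Amer. Math. Soc.} {\bf 366} (2014), 491--504; arXiv:1107.5651.

\bibitem{Sg} J. Sgall, Bounds on pairs of families with restricted intersections, {\em Combinatorica} {\bf 19} (1999), 555--566.

\end{thebibliography}

\end{document}
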